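\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\cf{{\mathcal F}}
\def\cg{{\mathcal G}}
\def\cs{{\mathcal S}}
\DeclareMathOperator{\capa}{cap}

\title{The lower threshold bias of Avoider-Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The winner of a strict Avoider-Enforcer game can change many times as the bias
grows. For every fixed graph $H$ with at least two edges, we show that the
first bias at which Avoider can avoid $H$ in $K_n$ has order $n^{1/m(H)}$, the
reciprocal of the threshold for $H$ in the random graph. This was known when
each component of $H$ has at most one cycle. As a consequence we disprove the
separation conjecture of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o. For
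cliques we also find the winner at every bias, outside a constant-factor
window. These results follow from a second moment criterion for Enforcer's
win. More generally, it shows that the lower threshold bias has order $1/p_c$
for all hypergraphs of bounded rank with a local Ramsey property.
\end{abstract}

\section{Introduction}
\label{sec::intro}

Let $\cf$ be a family of nonempty subsets of a finite board $X$. Its members
are called losing sets, and the largest size of a losing set is the rank of
$\cf$. In the (strict) $(1:b)$ Avoider-Enforcer game $\cf$, each round
consists of Avoider claiming exactly one free element and Enforcer then
claiming exactly $b$ free elements, or all that remain if there are fewer.
Avoider loses if he ever owns a whole losing set, and wins otherwise. In the
\emph{$H$-game} the board is $E(K_n)$ and the losing sets are the edge sets of
the copies of a fixed graph $H$.

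For $b=1$ most natural games on $K_n$ are won by Enforcer, and there are two
ways to measure his advantage. The first, introduced by Hefetz, Krivelevich,
Stojakovi\'c and Szab\'o~\cite{fast} and pursued in~\cite{BM,BS}, is the
number of rounds he needs. The second, which we study here, is the bias he can
bear. The outcome is not monotone in $b$, so two thresholds are
used~\cite{HKS}. The \emph{lower threshold} $f^-(\cf)$ is the largest integer
such that Enforcer wins for all $b\le f^-(\cf)$. The \emph{upper threshold}
$f^+(\cf)$ is the largest $b$ for which he wins. For the $H$-game we write
$f^-_H(n)$ and $f^+_H(n)$.

For Maker-Breaker games, Bednarska and {\L}uczak~\cite{BL} found the order of
the threshold bias of every $H$-game. Avoider-Enforcer games with small losing
sets have been much less understood, and general tools have been scarce
(see~\cite{Kriv}). One reason is arithmetic. Parity already plays a part in
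the unbiased minimum degree game of~\cite{fast}, and in biased games
divisibility can decide the winner. Throughout the paper we put
$$
q=b+1,\qquad r\in\{1,\dots,q\},\qquad r\equiv |X| \pmod q .
$$
Thus exactly $r$ elements are free before Avoider's last move.

Avoider has a first moment criterion, which is essentially due to
Bednarska-Bzd\k{e}ga~\cite{BB}.

\begin{observation}\label{obs}
Let $\cf$ have rank at most $k$, and let $\Phi=\sum_{F\in\cf}(k/q)^{|F|}$. If
$\Phi<1$, then Avoider can ensure that he owns no losing set before his last
move. If $\Phi<r/q$, then he wins.
\end{observation}
{\em Proof.}
Let $p=k/(b+k)$, so that $1/q\le p\le k/q$. Give weight $p^j$ to each losing
set that has $j$ free elements and no element of Enforcer. Avoider claims a
free element for which the weight $d$ of the sets containing it is smallest.
This raises the total weight by $bd/k$, and a full move of Enforcer then lowers
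it by at least $bd/k$. So the total is at most $\Phi$ before each move of
Avoider. A set owned by Avoider has weight $1$, which gives the first claim.
Each free element that would complete a losing set accounts for weight at least
$1/q$. If $\Phi<r/q$, then one of the last $r$ free elements completes none.
\hfill $\Box$

\subsection{Our results}

Let $m(H)$ be the maximum of the density $e(J)/v(J)$ over the subgraphs $J$ of
$H$. The threshold for the appearance of $H$ in $G(n,p)$ is
$n^{-1/m(H)}$~\cite{Bol}. Improving on~\cite{BB}, Bednarska-Bzd\k{e}ga,
Ben-Eliezer, Gishboliner and Tran~\cite{BBGT} proved that
$f^-_H(n)=O(n^{1/m(H)})$ for every $H$ with at least two edges. They obtained
a matching lower bound when $m(H)\le1$, that is, when no component of $H$ has
two cycles. We obtain it for all graphs.

\begin{theorem}\label{lower}
For every graph $H$ with at least two edges,
$$f^-_H(n)=\Theta\big(n^{1/m(H)}\big).$$
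\end{theorem}

The \emph{separation conjecture} of Hefetz, Krivelevich, Stojakovi\'c and
Szab\'o~\cite{rules} (as formulated in~\cite{BBGT}) asserts that
$f^-_H(n)=o(f^+_H(n))$ for every connected $H$ with at least two edges. It was
proved for stars in~\cite{stars}, and for trees and unicyclic graphs
in~\cite{BBGT}, where it was also shown that connectedness is needed. The
conjecture is false.

\begin{theorem}\label{separation}
If $H$ has two edge-disjoint subgraphs of density $m(H)>0$, then
$f^-_H(n)$ and $f^+_H(n)$ both have order $n^{1/m(H)}$. In particular, if $H$
consists of two disjoint copies of $K_4$ joined by a path with three edges,
then both thresholds have order $n^{2/3}$.
\end{theorem}

For a class of graphs that includes all cliques on at least three vertices and
all cycles, we can also say who wins between the two thresholds. The answer is
governed by the remainder $r$.

\begin{theorem}\label{winner}
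Let $H$ have $k\ge2$ edges and $v$ vertices, none of them isolated. Suppose
that every subgraph with fewer than $k$ edges has density at most $(k-1)/v$.
Then there are $c,C>0$ such that, for all large $n$ and all $b$, the $(1:b)$
$H$-game is won
$$
\text{by Enforcer if }\ r\,b^{k-1}\le c\,n^v,\qquad
\text{by Avoider if }\ r\,b^{k-1}\ge C\,n^v .
$$
\end{theorem}

Theorem~\ref{lower} is an instance of a general principle. Let $p_c=p_c(\cf)$
be the value of $p$ for which a random subset of $X$, containing each element
independently with probability $p$, includes a losing set with probability
$1/2$. In Waiter-Client games, Nenadov showed that Waiter wins up to a bias of
order $1/p_c$, first for $H$-games~\cite{Nen1} and recently for all
games~\cite{Nen2}. For Enforcer this statement is false. Ferber, Krivelevich
and Naor~\cite{FKN} proved that if the losing sets partition the board into
sets of size $k$, and $q$ has a prime factor at most $k$, then Avoider wins
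however many losing sets there are.

We show that in bounded rank this obstruction needs a small prime factor, and
that a Ramsey property removes it altogether. Let $\cf$ have rank at most $k$.
Call $Z\subseteq X$ a \emph{Ramsey set} if every coloring of $Z$ with $k!$
colors has a monochromatic losing set. Call $\cf$ \emph{$s$-Ramsey} if there
are at least $|X|/s$ pairwise disjoint Ramsey sets, each of size at most $s$.

\begin{theorem}\label{general}
For all integers $k,s\ge2$ there are $c,C>0$ such that the following holds
for every nonempty $\cf$ whose losing sets have between $2$ and $k$ elements.
\begin{enumerate}
\item[(i)] If $\cf$ is $s$-Ramsey, then
$\lfloor c/p_c\rfloor\le f^-(\cf)\le C/p_c$.
\item[(ii)] Whether or not $\cf$ is $s$-Ramsey, Enforcer wins for every
$b\le c/p_c$ such that $b+1$ is coprime to $k!$.
\end{enumerate}
\end{theorem}

By the theorems of Ramsey and van der Waerden, part (i) applies to the copies
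of a fixed uniform hypergraph in a complete one, and to the $k$-term arithmetic
progressions in $\{1,\dots,n\}$. For $k\ge3$ the latter game therefore has
lower threshold $\Theta(n^{2/k})$.

All our results for Enforcer come from one criterion, a second moment
counterpart of Observation~\ref{obs}. For a probability distribution $\nu$ on
$\cf$ put
$$
\Delta(\nu)=\frac rq\sum_{F}\nu(F)^2q^{|F|}
+\sum_{\substack{F\ne F'\\ F\cap F'\neq\emptyset}}\nu(F)\nu(F')\,q^{|F\cap F'|}.
$$

\begin{theorem}\label{criterion}
For all integers $k,s\ge2$ there is $c>0$ such that the following holds. Let
$\cf$ have rank at most $k$, and suppose that $q$ is coprime to $k!$ or that
$\cf$ is $s$-Ramsey. If $\Delta(\nu)\le c$ for some $\nu$, then Enforcer wins
the $(1:b)$ game $\cf$.
\end{theorem}

The difficulty is that Avoider may move anywhere on the board, so a single
harmless element gives him a free move. Enforcer therefore confines him to a
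set in which every element is harmful, and he can do so only if its size is
congruent to $r$ modulo $q$. We show that such a set can be shrunk in steps of
at most $k$ elements while all its elements stay harmful. This is enough when
$q$ is coprime to $k!$. Otherwise the remaining error is corrected with Ramsey
sets, in which Avoider cannot play for long.

\medskip

We do not optimize constants. In statements about $K_n$, the graph $H$ is
fixed, $n$ is large, and implied constants depend on $H$. Logarithms are
natural. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

\section{The strategies}\label{sec::strategies}

In Sections~\ref{sec::graphs} and~\ref{sec::pc} we deduce
Theorems~\ref{lower}--\ref{general} from Theorem~\ref{criterion}. The three
subsections that follow prove Theorem~\ref{criterion}.

\subsection{Forcing and avoiding a fixed graph}\label{sec::graphs}

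{\em Proof of Theorem~\ref{lower}.}
The upper bound is proved in~\cite{BBGT}; it also follows from
Theorem~\ref{general}. For the lower bound we may assume that $H$ has $k$ edges
and $v$ vertices, none of them isolated.

By Ramsey's theorem there is $t$ such that the edge set of every $K_t$ is a
Ramsey set. A copy of $K_t$ shares an edge with at most
$\binom t2\binom{n-2}{t-2}$ copies. Hence a maximal family of edge-disjoint
copies has at least $\binom n2/\binom t2^2$ members, and the $H$-game is
$s$-Ramsey with $s=\binom t2^2$.

Let $\nu$ be uniform on the copies of $H$. A random copy contains $j$ given
vertices with probability $O(n^{-j})$. Therefore
\begin{equation}\label{eq::delta}
\Delta(\nu)=O\Big(\frac{r\,q^{k-1}}{n^v}+\sum_J\frac{q^{e(J)}}{n^{v(J)}}\Big),
\end{equation}
where $J$ ranges over the subgraphs of $H$ without isolated vertices and with
$1\le e(J)<k$. If $q\le\varepsilon n^{1/m(H)}$ with $\varepsilon\le1$, then,
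as $r\le q$, every term in~\eqref{eq::delta} is at most $\varepsilon$. For
small $\varepsilon$, Theorem~\ref{criterion} shows that Enforcer wins at every
such bias. \hfill $\Box$

\medskip
\noindent{\em Proof of Theorem~\ref{separation}.}
By Theorem~\ref{lower} it suffices to bound $f^+_H$ from above. We argue as
in~\cite{BBGT} for disconnected graphs. Let $J_1,J_2$ be the two subgraphs, let
$k=e(H)$, and let $q\ge3kn^{1/m(H)}$. For the family of all copies of $J_1$ and
$J_2$ we have $\Phi\le2/3$. By Observation~\ref{obs}, Avoider can ensure that
every such copy in his final graph uses his last edge. A copy of $H$ would
contain two edge-disjoint ones, so he wins.

In the example, each $K_4$ contributes to any subgraph at most $3/2$ edges per
vertex. The path contributes no edge, at most one edge, or at most three edges,
according as none, one or both of its inner vertices are present. Hence
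$m(H)=3/2$, and both copies of $K_4$ attain this density. \hfill $\Box$

\medskip
\noindent{\em Proof of Theorem~\ref{winner}.}
Suppose that $rq^{k-1}\le\varepsilon n^v$ with $\varepsilon\le1$. Since
$r\ge1$, every $J$ in~\eqref{eq::delta} satisfies
$$
q^{e(J)}\le(\varepsilon n^v)^{e(J)/(k-1)}\le\varepsilon^{1/(k-1)}n^{v(J)} .
$$
For small $\varepsilon$, Enforcer wins by Theorem~\ref{criterion}. Since
$q\le 2b$, this proves the first claim. If $rb^{k-1}>k^kn^v$, then
$\Phi\le n^v(k/q)^k<r/q$, and Avoider wins by Observation~\ref{obs}.
\hfill $\Box$

\subsection{Matching the threshold probability}\label{sec::pc}

{\em Proof of Theorem~\ref{general}.}

\paragraph{Winning below $c/p_c$.}
Take a random subset of $X$ with density $p_c$, conditioned to include a losing
set, and select one of its losing sets by a fixed rule. Let $\nu$ be the
distribution of the selected set. A given set $S$ lies inside the selected set
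with probability at most $2p_c^{|S|}$. So if $qp_c\le1$, then
$$
\Delta(\nu)\le\sum_F\nu(F)\sum_{\emptyset\ne S\subseteq F}2(qp_c)^{|S|}
\le2^{k+1}qp_c .
$$
Theorem~\ref{criterion} now gives (ii) and the lower bound in (i).

\paragraph{Finding a good bias for Avoider.}
We use the theorem of Park and Pham~\cite{PP} in the following form. There is
an absolute constant $K_0$ such that, for $p=p_c/(K_0\log k)$, some family
$\cg$ satisfies $\sum_{S\in\cg}p^{|S|}\le1/2$ and every losing set contains a
member of $\cg$. The members of $\cg$ are nonempty, and we may assume that they
have at most $k$ elements.

Let $P$ be the $k$th prime, let $N=|X|$, and put
$D=\lceil \max\{s,kPK_0\log k\}/p_c\rceil$. If $N\le D$, then Avoider wins for
$b=D$, as he claims only one element. So let $N>D$. There are at least $N/s$
disjoint losing sets, whence $(1-p_c^k)^{N/s}\ge1/2$ and
$N\le s/p_c^k\le D^k$.

Write $r(q)$ for the value of $r$ at a given $q$. We claim that $r(q)>D$ for
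some integer $q\in I=(D,2PD]$. (A similar lemma appears in~\cite{BBGT}.) Suppose
not. Then $r(q)=r(q')$ whenever $q,q'\in I$ and $q$ divides $q'$. Let
$\ell\le P$ be an odd prime and let $2^a\ell^j\in I$ with $j\ge1$. We can double
this number until it exceeds $\ell D$ and then divide it by $\ell$, without
leaving $I$. By repeating this we reach a power of $2$. Hence $r(\cdot)$ takes
a single value $r_0\le D$ on all powers in $I$ of the first $k$ primes. Each of
these primes has a power in $I$, so the positive integer $N-r_0$ exceeds $D^k$,
a contradiction.

For the $q$ just found we have $k/q\le p/P$, and so
$\sum_{S\in\cg}(k/q)^{|S|}\le 1/(2P)<r/q$. By Observation~\ref{obs}, Avoider
avoids every member of $\cg$ and wins. Thus $f^-(\cf)<2PD$. \hfill $\Box$

\subsection{Shrinking a weighted hypergraph in small steps}\label{sec::shrink}

We begin with a packing lemma. Its proof is the sorting and alteration method
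of Chekuri, Quanrud and Torres~\cite{CQT}.

\begin{lemma}\label{packing}
Consider a matrix with entries $a_{ij}\in[0,1/2]$, row sums at most $k$ and
column sums at most $\Lambda$, where $k,\Lambda\ge1$. One can select at least a
$1/(256k\Lambda)$ fraction of the columns so that in each row the selected
entries sum to at most $3/4$.
\end{lemma}
{\em Proof.}
Sample each column independently with probability $\rho=1/(128k\Lambda)$. Sort
each row in nondecreasing order. Say that row $i$ \emph{rejects} column $j$ if
$a_{ij}>0$ and the sampled entries preceding $a_{ij}$ in row $i$ sum to more
than $1/4$. This sum does not depend on whether $j$ is sampled. It has mean at
most $\rho k\le1/8$ and variance at most $\rho ka_{ij}$. By Chebyshev's
inequality, $j$ is rejected by some row with probability at most
$\sum_i64\rho ka_{ij}\le1/2$. Select the sampled columns that no row rejects.
Their expected proportion is at least $\rho/2$. In each row, the last positive
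selected entry is at most $1/2$, and those before it sum to at most $1/4$.
\hfill $\Box$

\medskip

A \emph{weighted hypergraph} on $V$ is a finite family of nonempty subsets of
$V$, possibly with repetitions, that carry nonnegative weights. The degree of a
vertex is the total weight of the edges containing it. For $U\subseteq V$, let
$W(U)$ be the total weight of the edges contained in $U$. Call $U$ a
\emph{$\theta$-core} if these edges give every vertex of $U$ degree at least
$\theta$.

\begin{lemma}\label{shrink}
For every $k$ there are constants $0<c_1\le1\le C_1$ with the following
property. Let $B$ be a positive integer and let $d>0$. Suppose that a weighted
hypergraph on $V$ has rank at most $k$, all degrees at most $d$, and
$W(V)>C_1Bd$. Then there are $\theta\in(0,d]$, $u\in\{1,\dots,k\}$ and sets
$V\supseteq U_0\supset U_1\supset\dots\supset U_B$ such that each $U_i$ is a
$c_1\theta$-core with
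$$
|U_i|=|U_0|-iu\qquad\text{and}\qquad W(U_i)\ge W(V)-C_1B\theta .
$$
\end{lemma}
{\em Proof.}
Put $\eta=1/(2k)$, $\Lambda=5k^3\eta^{1-k}$, $C_0=512k^3\Lambda$,
$C_1=4C_0+4k^2$ and $c_1=\eta^{k-1}/4$.

\paragraph{Finding a large shell.}
A union of $\theta$-cores is a $\theta$-core, so there is a largest one, which
we denote by $V(\theta)$. For $j\ge0$ let $\theta_j=2^{-j}d$ and
$Y_j=V(\theta_j)\setminus V(2\theta_j)$. One obtains $V(2\theta_j)$ from
$V(\theta_j)$ by repeatedly deleting a vertex of degree less than $2\theta_j$.
Hence
\begin{equation}\label{eq::shell}
W(V(\theta_j))-W(V(2\theta_j))\le2\theta_j|Y_j| .
\end{equation}
The set $V(2d)$ is empty, and for large $j$ we have $Y_j=\emptyset$ and
$W(V(\theta_j))=W(V)$. If $|Y_j|<C_0B$ for all $j$, then
summing~\eqref{eq::shell} gives $W(V)\le4C_0Bd$, contrary to our assumption.
Let $j$ be the largest index with $|Y_j|\ge C_0B$, and put $\theta=\theta_j$,
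$Y=Y_j$ and $U_0=V(\theta)$. Summing~\eqref{eq::shell} over the larger indices
gives
\begin{equation}\label{eq::U0}
W(U_0)\ge W(V)-2C_0B\theta .
\end{equation}
From now on we consider only edges contained in $U_0$, and we delete only
vertices of $Y$. The vertices of $V(2\theta)$ therefore keep degree at least
$2\theta$.

\paragraph{Covering the shell.}
For nonempty $S\subseteq Y$, let $W_S$ be the total weight of the edges
containing $S$, and write $W_y$ for $W_{\{y\}}$. By~\eqref{eq::shell},
$\sum_{y\in Y}W_y\le2k\theta|Y|$. Call $S$ \emph{heavy} if
$W_S\ge\eta^{|S|-1}\theta$. All singletons in $Y$ are heavy, and a heavy set has
at most $k$ elements. As in the work on sunflowers~\cite{ALWZ}, we pass to
maximal heavy sets. Such a set $S$ satisfies
\begin{equation}\label{eq::spread}
W_{S+x}\le\eta W_S\qquad\text{for all }x\in Y\setminus S .
\end{equation}

Let $\cs$ be an inclusion-minimal family of maximal heavy sets that covers
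$Y$. For $S\in\cs$, let $P(S)$ consist of the vertices of $S$ that lie in no
other member of $\cs$. These sets are nonempty and pairwise disjoint. In
particular, an edge contains at most $k$ members of $\cs$. Since
$|\cs|\ge|Y|/k$, at least half of the sets $S\in\cs$ satisfy
\begin{equation}\label{eq::light}
\sum_{x\in P(S)}W_x\le4k^2\theta .
\end{equation}
Among these, at least $|Y|/(2k^2)$ have the same value $u$ of $|P(S)|$. Call
them \emph{candidates}.

\paragraph{Choosing what to delete.}
Form a matrix with one column for each candidate and two kinds of rows. Each
$S\in\cs$ has a row, whose entry in column $S'\ne S$ is
$$
\frac1{W_S}\sum_{x\in P(S')}W_{S+x}.
$$
Its entry in column $S$, if there is such a column, is $0$.
By~\eqref{eq::spread} these entries are at most $k\eta=1/2$. Each of these rows
sums to at most $k$, since edges have at most $k$ vertices.
By~\eqref{eq::light}, they contribute to column $S'$ at most
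$$
\frac{1}{\eta^{k-1}\theta}\sum_{x\in P(S')}kW_x\le4k^3\eta^{1-k}.
$$
Next, for each $y\in Y$ that lies in at least two members of $\cs$, fix two of
them. Add a row with entry $1/2$ in the columns of those of the two that are
candidates, and $0$ elsewhere. These rows contribute at most $k/2$ to any
column. All column sums are thus at most $\Lambda$, and Lemma~\ref{packing}
selects at least $|Y|/C_0\ge B$ candidates. Let $S_1,\dots,S_B$ be among them,
and put
$$
U_i=U_0\setminus\big(P(S_1)\cup\dots\cup P(S_i)\big).
$$
The size of $U_i$ is as required, and the bound on $W(U_i)$ follows
from~\eqref{eq::U0} and~\eqref{eq::light}.

Finally, let $y\in U_i\cap Y$. Then $y$ lies in some
$S\in\cs\setminus\{S_1,\dots,S_i\}$. This is clear if $y$ lies in only one
member of $\cs$. Otherwise the row of $y$ shows that its two fixed members were
not both selected. The row of $S$ shows that the edges which contain $S$ and a
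deleted vertex have total weight at most $3W_S/4$. So $y$ has degree at least
$W_S/4\ge c_1\theta$ in $U_i$. \hfill $\Box$

\subsection{Playing inside a Ramsey set}\label{sec::ramsey}

Consider the following \emph{local game} on a set $Z\subseteq X$. Enforcer
names $Z_1\subseteq Z$ and Avoider takes some $z_1\in Z_1$. Enforcer then names
$Z_2\subseteq Z_1-z_1$, Avoider takes some $z_2\in Z_2$, and so on. Every named
set must have size congruent to $1$ modulo $k!$. Enforcer wins as soon as
$\{z_1,z_2,\dots\}$ includes a losing set. He loses if, before this happens, he
is unable to name a set.

The next proof adapts the standard argument that a win for Breaker yields a
proper $2$-coloring (see~\cite{Kriv}).

\begin{lemma}\label{local}
Enforcer wins the local game on every Ramsey set.
\end{lemma}
{\em Proof.}
The game is finite, so otherwise Avoider has a winning strategy. Let $k!$
players, each with a color of his own, color the elements of $Z$ one at a time
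in cyclic order. At every turn of player $i$, the number of uncolored elements
is congruent modulo $k!$ to the same $r_i\in\{1,\dots,k!\}$. In particular it is
at least $r_i$.

Player $i$ keeps exactly $r_i-1$ uncolored elements aside. At the start of each
of his turns he retains those that are still uncolored and replaces the others.
The uncolored elements that are not aside form a set of size congruent to $1$.
This set is contained in the corresponding set of his previous turn, less the
element he colored then. He can therefore treat it as a move of Enforcer and
answer with Avoider's strategy. In the end all of $Z$ is colored and no color
class includes a losing set, a contradiction. \hfill $\Box$

\subsection{Forcing a losing set}\label{sec::forcing}

{\em Proof of Theorem~\ref{criterion}.}
With $c_1,C_1$ from Lemma~\ref{shrink}, put
$$
\sigma=8k^2s,\qquad B=(\sigma+1)q,\qquad Q=4C_1B/c_1,\qquad C_2=2kC_1/c_1 .
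$$
The ratio $Q/q$ is at least $4$ and depends only on $k$ and $s$.

\paragraph{Making offers.}
An \emph{offer} is a nonempty set of free elements whose size is congruent to
$r$ modulo $q$. Suppose that Enforcer fixes an offer at the start of the game
or at the start of one of his moves. Then he can force Avoider to claim an
element of the offer while all its other elements are still free. Indeed, at
each of Enforcer's turns the number of free elements is congruent to $r-1$. As
long as the offer is untouched, the number of free elements outside it is then
congruent to $-1$, and so is at least $b$. Enforcer claims $b$ of them and
waits. (This extends the use of threats in~\cite{BBGT}.)

Enforcer will play by making a sequence of offers, each contained in the
previous one. He ignores the elements that Avoider claims outside the offers.

\paragraph{The capacity of a position.}
A \emph{position} is a pair $(A,L)$ of disjoint subsets of $X$ such that $A$
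includes no losing set. In the strategy, $A$ will consist of elements of
Avoider and $L$ of free elements. A losing set $F$ is \emph{alive} if
$F\subseteq A\cup L$. An element $x\in L$ is a \emph{threat} if $F\cap L=\{x\}$
for some alive $F$. If there are $r$ threats, Enforcer offers exactly $r$ of
them and wins.

We measure a position by a quadratic potential, in the spirit of Beck's second
moment method~\cite{Beck}. For alive $F,F'$ put $\kappa(F,F')=0$ if
$F\cap F'\cap L=\emptyset$, and otherwise
$$
\kappa(F,F')=2^{|F\cap L|+|F'\cap L|}\,Q^{|F\cap F'\cap L|}\cdot
\begin{cases} r/q&\text{if }F=F',\\ 1&\text{if }F\ne F'.\end{cases}
$$
For a nonnegative function $w$ on the alive sets, write $|w|=\sum_Fw(F)$ and
$w(x)=\sum_{F\ni x}w(F)$. Define
$$
\Psi(w)=2|w|-\sum_{F,F'}\kappa(F,F')w(F)w(F'),\qquad
\capa(A,L)=\max_w\Psi(w).
$$
The maximum is attained, because $\kappa\ge0$ and $\kappa(F,F)>0$.
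Differentiating in $w(F)$, we see that a maximizer satisfies
\begin{equation}\label{eq::load}
\sum_{F'}\kappa(F,F')w(F')=1\qquad\text{whenever }w(F)>0 .
\end{equation}
In particular $|w|=\capa(A,L)$.

\begin{lemma}\label{step}
Let $T$ be the set of threats of a position $(A,L)$. Suppose that $|T|<r$ and
$\capa(A,L)>2$. Then there are $u\in\{1,\dots,k\}$ and sets
$L\setminus T\supseteq U_0\supset\dots\supset U_B$ with $|U_i|=|U_0|-iu$ such
that, for every $i$, the set $L_i=U_i\cup T$ satisfies
\begin{align}
\capa(A,L_i)&\ge\Big(1-\min\Big\{\frac12,\frac{C_2B}{|U_0|}\Big\}\Big)\capa(A,L),
\label{eq::loss}\\
\capa(A+x,L_i-x)&\ge\capa(A,L)\qquad\text{for every }x\in U_i .
\label{eq::gain}
\end{align}
\end{lemma}
{\em Proof.}
Let $w$ be a maximizer. Any two alive sets through an element $x\in L$, equal
or not, have $\kappa\ge Qr/q\ge r$. By~\eqref{eq::load}, $w(x)\le1/r$, so the
sets meeting $T$ have total weight less than $1$. If $x\in L\setminus T$, then
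every alive $F\ni x$ has $|F\cap L|\ge2$, and so $\kappa(F,F)\ge Q^2r/q\ge Q$.
Also $\kappa(F,F')\ge Q$ for distinct alive $F,F'\ni x$. Hence $w(x)\le1/Q$ for
$x\in L\setminus T$.

Form a weighted hypergraph on $V=L\setminus T$ by giving weight $w(F)$ to each
nonempty set $F\cap V$ with $F$ alive. Its degrees are at most $1/Q$, and
$W(V)>1\ge C_1B/Q$. Lemma~\ref{shrink} provides $\theta\le1/Q$, $u$ and the
sets $U_i$.

Let $w'$ be the restriction of $w$ to the sets that are alive in $(A,L_i)$.
For these sets $\kappa$ is the same in both positions. Since
$|w|-|w'|=W(V)-W(U_i)$ and the quadratic sum does not increase,
\begin{equation}\label{eq::restrict}
\Psi(w')\ge\capa(A,L)-2C_1B\theta .
\end{equation}
We have $2C_1B\theta\le1\le\capa(A,L)/2$. Moreover, summing the degrees in
$U_0$ gives $c_1\theta|U_0|\le k|w|=k\capa(A,L)$. These two bounds
prove~\eqref{eq::loss}.

Now let $x\in U_i$, so that $w'(x)\ge c_1\theta$. As $x$ is not a threat,
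$(A+x,L_i-x)$ is a position, and it has the same alive sets as $(A,L_i)$.
Obtain $w''$ from $w'$ by multiplying the weight of every set containing $x$ by
$Q$, and evaluate $\Psi(w'')$ in the new position. The linear part grows by
$2(Q-1)w'(x)$. A term $\kappa(F,F')w'(F)w'(F')$ of the quadratic sum
\begin{itemize}
\item is unchanged if neither set contains $x$;
\item is multiplied by $Q/2$ if exactly one of them does;
\item is multiplied by $Q^2/(4Q)=Q/4$, or vanishes, if both do.
\end{itemize}
By~\eqref{eq::load}, the terms of the last two kinds summed to at most
$2w'(x)$ before the change. So the quadratic sum grows by at most $Qw'(x)$, and
$$
\Psi(w'')\ge\Psi(w')+(Q-2)w'(x)\ge\Psi(w')+\tfrac12Qc_1\theta
=\Psi(w')+2C_1B\theta .
$$
Together with~\eqref{eq::restrict}, this proves~\eqref{eq::gain}.
\hfill $\Box$

\medskip

Suppose that $\nu'$ is a distribution on the losing sets contained in a set
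$L$. Taking the best multiple of $\nu'$ for $w$ gives
\begin{equation}\label{eq::start}
\capa(\emptyset,L)\ge\frac1{\sum_{F,F'}\kappa(F,F')\nu'(F)\nu'(F')}
\ge\frac1{(4Q/q)^k\,\Delta(\nu')} .
\end{equation}
We choose $c$ so small that the right-hand side exceeds $2\exp(8ksC_2)$
whenever $\Delta(\nu')\le4c$.

\paragraph{Winning when $q$ is coprime to $k!$.}
Enforcer starts from the position $(\emptyset,X)$ and keeps the capacity above
$2$. If there are at least $r$ threats, he wins. Otherwise he applies
Lemma~\ref{step}. Since $u$ is invertible modulo $q$, there is
$i\in\{0,\dots,q-1\}$ with $|L_i|\equiv r\pmod q$. The set $L_i$ is nonempty as
$i<B$, and Enforcer offers it. If Avoider takes a threat, he loses. If he takes
$x\in U_i$, Enforcer continues from $(A+x,L_i-x)$, whose capacity exceeds $2$
by~\eqref{eq::gain}. The board is finite, so Avoider eventually loses.

\paragraph{Winning when $\cf$ is $s$-Ramsey.}
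Divide the disjoint Ramsey sets into $2k$ groups, each with at least
$\lfloor|X|/(2ks)\rfloor$ members. A losing set meets members of at most $k$
groups. Hence there is a group, with union $R$ say, such that the losing sets
disjoint from $R$ have $\nu$-measure at least $1/2$. Conditioning $\nu$ on
these sets gives a distribution $\nu'$ with $\Delta(\nu')\le4c$.

Enforcer starts from the position $(\emptyset,X\setminus R)$. He declares the
Ramsey sets of this group \emph{active}. In each of them he follows a winning
strategy for the local game, given by Lemma~\ref{local}. So every active set
has a currently named subset, of size congruent to $1$ modulo $k!$.

As long as the capacity exceeds $2$ and there are fewer than $r$ threats,
Enforcer performs the following step. He applies Lemma~\ref{step} and puts
$j=\lfloor|U_0|/(\sigma q)\rfloor$. Note that $j\ge1$, since $|U_0|\ge B$. He
chooses $g\in\{kj,\dots,kj+k-1\}$ such that
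$$
\gcd(u,q)\quad\text{divides}\quad|U_0|+|T|+g-r .
$$
He keeps active the $g$ active sets in which Avoider has made the most moves of
the local game, and abandons the others. Let $Z$ be the union of the $g$ named
subsets. As $\gcd(u,q)$ divides $k!$, it divides $|U_0|+|T|+|Z|-r$. Hence there
is $i\in\{\sigma q,\dots,\sigma q+q-1\}$ with $|L_i\cup Z|\equiv r\pmod q$, and
Enforcer offers $L_i\cup Z$. There are three cases.
\begin{enumerate}
\item Avoider takes an element of $T$. Then he has lost.
\item Avoider takes $x\in U_i$. The new position is $(A+x,L_i-x)$.
\item Avoider takes an element of $Z$. Either he has lost, or Enforcer names
the next subset in the corresponding local game. The new position is $(A,L_i)$.
\end{enumerate}

We first check that there are always enough active sets. At the first step
$|X|\ge|U_0|\ge\sigma$, and so
$$
g\le2kj\le\frac{2k|X|}{\sigma}=\frac{|X|}{4ks}
\le\Big\lfloor\frac{|X|}{2ks}\Big\rfloor .
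$$
In cases 2 and 3 the elements of $T$ remain threats, so the set $U_0$ of the
next step lies inside the present $U_i$. As $i\ge\sigma q$, the value of $j$
strictly decreases from step to step, and hence so does $g$.

It remains to show that the capacity stays above $2$. In case 2 it does not
decrease, by~\eqref{eq::gain}. For case 3, note that
$|U_0|\ge\sigma qg/(2k)$ and $B\le2\sigma q$, so $C_2B/|U_0|\le4kC_2/g$. Since
$1-y\ge e^{-2y}$ for $0\le y\le1/2$, inequality~\eqref{eq::loss} shows that the
capacity is multiplied by at least $\exp(-8kC_2/g)$.

Consider the average number of moves that Avoider has made in an active set.
It starts at $0$ and never exceeds $s$. It does not decrease when sets are
abandoned, and it increases by $1/g$ each time case 3 occurs. So the sum of
$1/g$ over all occurrences of case 3 is at most $s$. The capacity is therefore
always at least $\exp(-8ksC_2)$ times its initial value.
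By~\eqref{eq::start} and the choice of $c$, it exceeds $2$ throughout.

Thus Enforcer can perform steps until Avoider loses or $r$ threats appear. The
board is finite, so one of these happens, and Enforcer wins. \hfill $\Box$

\section{Concluding remarks and open problems}
\label{sec::openprobs}

Theorem~\ref{winner} reduces the upper threshold for cliques, up to constants,
to a question about the divisors of integers just below $\binom n2$. Let
$v\ge4$ and $k=\binom v2$. Since $r\ge1$, we always have
$f^+_{K_v}(n)=O(n^{v/(k-1)})$, as was shown in~\cite{BB}. This bound is
attained for infinitely many $n$. Indeed, given a large $q$, take the least
$n\equiv2\pmod{2q}$ with $cn^v\ge q^{k-1}$. Then $r=1$, so Enforcer wins, and
$q=\Theta(n^{v/(k-1)})$ because $k-1>v$. We do not know the order of
$f^+_{K_v}(n)$ for every $n$. Nor do we have a version of
Theorem~\ref{winner} that covers all graphs.

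The constants in Theorem~\ref{general} deteriorate with the rank, whereas
Nenadov's bound for Waiter~\cite{Nen2} is uniform. Under the strict rules some
restriction is needed: by~\cite{FKN}, Avoider wins on any number of disjoint
losing sets of size $b+1$. This obstacle is absent under the monotone rules
of~\cite{rules}, where each player may claim more elements than his bias.

\begin{question}
Is there an absolute constant $c>0$ such that Enforcer wins the monotone
$(1:b)$ game on every hypergraph $\cf$ whenever $b\le c/p_c(\cf)$?
\end{question}

Finally, our strategy makes no attempt to be fast, since Enforcer waits while
Avoider plays outside the offers. It would be interesting to extend the study
begun in~\cite{fast} by determining how many rounds Enforcer needs in the
$(1:b)$ $H$-game for $b$ up to $cn^{1/m(H)}$.

\end{document}
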